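\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lwow}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Arbitrary theories admitting an invariant measure]{Arbitrary infinitary theories\\ admitting an invariant measure}
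\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a language of any cardinality. We prove that a random $L$-structure on $\Nats$ can be made exchangeable by a random relabelling of its elements if and only if its almost-sure $\Lwow$-theory has trivial definable closure. From this we characterize the sets of $\Lwow(L)$-sentences, of any size, that admit an $S_\infty$-invariant probability measure. This gives an answer to Gaifman's problem on symmetric measure-models for all languages and all infinite domains; the countable case is due to Ackerman, Freer, and Patel. We also determine exactly which theories are almost-sure theories of invariant measures. For countable $L$, they are those with trivial definable closure whose Lindenbaum algebras are measure algebras. Finally, we show that the criterion from the countable case remains sufficient for fragments of size less than $\pp$, and fails for a first-order theory of size $\dd$.
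\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{measure-model}, in the sense of Gaifman \cite{Gaifman}, gives a probability to each instance of a formula over a fixed domain. It is \emph{symmetric} if these probabilities do not change when the domain is permuted, and it has \emph{strict equality} if distinct points of the domain are equal with probability $0$. In \cite[\S4]{Gaifman}, Gaifman asked for a characterization of the theories having a measure-model with both properties. Scott and Krauss \cite{SK} carried his framework over to $\Lwow$. On the domain $\Nats$, such measure-models amount to $S_\infty$-invariant probability measures on the space $\Str_L$ of $L$-structures, that is, to laws of exchangeable random structures.

Building on a construction of Petrov and Vershik \cite{PV}, Ackerman, Freer, and Patel \cite{AFP16} proved that the isomorphism class of a countable structure carries an invariant measure exactly when the structure has trivial definable closure. They then settled the countable case of Gaifman's problem \cite[Theorem~1.1]{AFP17}. Their theorem says that if $L$ is countable and $\Sigma$ lies in a countable fragment $A$ of $\Lwow(L)$, then $\Sigma$ admits an invariant measure if and only if it admits an ergodic one, if and only if it has a model with trivial $A$-definable closure. Related work treats properly ergodic measures \cite{AFKP}, quasi-invariant measures on an isomorphism class \cite{CJP}, and the transfer of invariant measures to uncountable domains \cite{AFGMP}.

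The countability hypotheses exclude two natural cases. One is Gaifman's problem for a first-order theory in an uncountable language. The other arises already for countable $L$. The almost-sure theory of an invariant measure is an uncountable set of sentences, which may have no model at all \cite{AFKP}, and \cite{AFP17} describes only its countable parts. In this paper we remove both hypotheses.

\subsection{Main results}

A \emph{random model} of $\Sigma$ is a random structure on $\Nats$, with no symmetry assumed, in which each sentence of $\Sigma$ holds almost surely. A random structure has \emph{trivial definable closure} if each formula of $\Lwow(L)$ almost surely defines no element from parameters other than itself. Our central result is that this is the only obstruction to symmetry.

\begin{theorem}\label{thm:relabel}
Let $L$ be any language and let $\M$ be a random $L$-structure on $\Nats$. There is a random permutation of $\Nats$ that carries $\M$ to an exchangeable structure if and only if $\M$ has trivial definable closure.
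\end{theorem}

The permutation may depend on $\M$ and on additional randomness. The exchangeable structure is isomorphic to $\M$ at every sample point, so the probabilities of all sentences are preserved simultaneously. For deterministic $\M$ this gives a new proof of the theorem of \cite{AFP16}. The closest precedent that we know for random $\M$ is due to Tsirelson \cite{Tsirelson}, who showed that certain random countable sets of reals, among them the Brownian local minimizers, can be enumerated by an i.i.d.\ sequence.

The next results use two conditions on a theory $T$, defined in \S\ref{sec:theories}; neither involves symmetry. We call $T$ \emph{measurable} if its Lindenbaum algebra in $n$ variables is a measure algebra for each $n$. We call it \emph{witnessed} if, in addition, countably many measures on these algebras suffice to find witnesses to all existential formulas.

\begin{theorem}\label{thm:main}
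Let $L$ be any language and let $\Sigma$ be any set of sentences of $\Lwow(L)$. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ admits an $S_\infty$-invariant probability measure.
\item $\Sigma$ has a symmetric measure-model with strict equality on some, equivalently on every, infinite domain.
\item $\Sigma$ has a random model with trivial definable closure.
\item $\Sigma$ is contained in a witnessed theory with trivial definable closure.
\end{enumerate}
If $L$ is countable, these are also equivalent to:
\begin{enumerate}
\item[(5)] $\Sigma$ is contained in a measurable theory with trivial definable closure.
\end{enumerate}
\end{theorem}

In fact, the theories in (4) and (5) are realized exactly.

\begin{theorem}\label{thm:theories}
A set of sentences of $\Lwow(L)$ is the almost-sure theory of an invariant measure if and only if it is a witnessed theory with trivial definable closure. If $L$ is countable, ``witnessed'' may be replaced by ``measurable''.
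\end{theorem}

By a theorem of Kelley \cite{Kelley}, measurability is a combinatorial property of the Lindenbaum algebras. For countable $L$, therefore, the criterion can be stated without mentioning measures.

These results consult all of $\Lwow(L)$, even when $\Sigma$ is first-order. Our last theorem shows that one may stay inside a fragment if it is small, but not in general. Here $\pp$ is the pseudo-intersection number and $\dd$ is the dominating number, so that $\aleph_1\le\pp\le\dd\le 2^{\aleph_0}$; see \cite{Blass}.

\begin{theorem}\label{thm:small}
Let $\Sigma$ be a set of sentences in a fragment $A$ with $|A|<\pp$.
\begin{enumerate}
\item[(a)] If $\Sigma$ has a model in $\Str_L$ with trivial $A$-definable closure, then $\Sigma$ admits an ergodic invariant measure.
\item[(b)] If $L$ is countable, then $\Sigma$ admits an invariant measure if and only if it has a random model with trivial $A$-definable closure.
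\end{enumerate}
On the other hand, in a language of size $\dd$ there is a countable structure with trivial first-order definable closure whose first-order theory admits no invariant measure.
\end{theorem}

The case $|A|=\aleph_0$ gives back \cite[Theorem~1.1]{AFP17}, which our proofs do not use. Under Martin's axiom $\pp=\dd=2^{\aleph_0}$, so the bound in (a) is then sharp. Whether (a) holds for $|A|=\aleph_1$ is independent of ZFC. The ergodic clause of \cite{AFP17} cannot be added to Theorem~\ref{thm:main}, even for a complete theory in a countable language (Proposition~\ref{prop:noergodic}).

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:tuples} we show how to find, inside a given random structure, random tuples whose types have an exactly prescribed distribution. In Section~\ref{sec:relabel} we use these tuples in a back-and-forth construction of an exchangeable enumeration. Duplication of points is the basic device of \cite{PV,AFP16,AFP17}, where it is applied to a fixed structure. Here we duplicate in distribution, for all formulas at once, and we meet one requirement for each element of the structure instead of one for each formula. This is why the size of the language plays no role.

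Section~\ref{sec:witnessed} builds random models of witnessed theories, and Section~\ref{sec:small} deals with small fragments. Section~\ref{sec:non} contains the negative results. The four theorems are assembled in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $L$ is an arbitrary language; function symbols and $0$-ary symbols are allowed. Formulas belong to $\Lwow(L)$ and have finitely many free variables. In the notation $\varphi(\bar x)$, the tuple $\bar x$ may contain variables that do not occur. As in \cite{AFKP}, a \defn{fragment} is a set of formulas that contains the atomic ones and is closed under subformulas, finite Boolean operations, quantification, and substitution of variables. A tuple is \defn{non-redundant} if its entries are distinct.

\subsection{Random structures and the logic action}

We give the set $\Str_L$ of $L$-structures on $\Nats$ the $\sigma$-algebra generated by the sets $\{\M:\M\models\varphi(\bar a)\}$, for $\varphi$ atomic and $\bar a$ a tuple from $\Nats$. By induction, these sets are measurable for every formula $\varphi$. For countable $L$ this is the usual Borel structure.

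A \defn{random structure} is a measurable map $\M$ from a probability space $(\Omega,\Prob)$ to $\Str_L$. Its \defn{almost-sure theory} is
\[
\Th(\M)=\{\sigma:\Prob(\M\models\sigma)=1\},
\]
and it is a \defn{random model} of $\Sigma$ if $\Sigma\subseteq\Th(\M)$. The exceptional null set may depend on the sentence. We call $\M$ \defn{exchangeable} if its law is invariant under the action of $S_\infty$ on $\Str_L$. Equivalently, for each finite conjunction $\varphi$ of atomic formulas, $\Prob(\M\models\varphi(\bar a))$ is the same for all non-redundant $\bar a$. We say that $\Sigma$ \defn{admits an invariant measure} if it has an exchangeable random model.

An invariant measure $\mu$ is \defn{ergodic} if every almost invariant set $B$ has measure $0$ or $1$. For this it suffices that instances of finitary quantifier-free formulas on disjoint tuples be independent. Indeed, $B$ is approximated by such an instance, and equally well by a translate of it on a disjoint tuple, so $\mu(B)=\mu(B)^2$.

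If $e$ is a random permutation of $\Nats$, the \defn{relabelling} $\M^e$ is the random structure with
\[
\M^e\models\varphi(\bar a)\iff\M\models\varphi(e(\bar a)).
\]
Whenever we need independent randomness we replace $\Omega$ by $\Omega\times[0,1]$, which does not affect $\Th(\M)$. This happens countably many times, so the permutation in Theorem~\ref{thm:relabel} will be defined on $\Omega\times[0,1]^{\Nats}$.

\subsection{Measure-models}

Let $A$ be a fragment and $U$ a set of new constants. Write $A(U)$ for the set of sentences obtained from formulas of $A$ by substituting constants from $U$ for the free variables. A \defn{measure-model} for $A$ with domain $U$ is a map $m\colon A(U)\to[0,1]$ such that:
\begin{enumerate}
\item[(M1)] $m(\sigma)=1$ if $\sigma$ is valid, and $m(\sigma\vee\tau)=m(\sigma)+m(\tau)$ if $\neg(\sigma\wedge\tau)$ is valid;
\item[(M2)] $m(\bigwedge_i\sigma_i)=\inf_k m(\bigwedge_{i<k}\sigma_i)$;
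\item[(M3)] $m((\exists y)\varphi(y))=\sup\{m(\bigvee_{u\in F}\varphi(u)):F\subseteq U\text{ finite}\}$.
\end{enumerate}
It is a measure-model \defn{of} $\Sigma\subseteq A$ if $m=1$ on $\Sigma$. It is \defn{symmetric} if it is invariant under finitely supported permutations of $U$, and it has \defn{strict equality} if $m(u=v)=0$ for distinct $u,v\in U$. On a finite domain symmetry is obtained by averaging, so we consider only infinite domains.

The next two lemmas are essentially in \cite{Gaifman,SK}; for the change of domain see also \cite{AFGMP}. We give proofs because we need them for uncountable fragments.

\begin{lemma}\label{lem:rep}
Let $m$ be a measure-model for $A$ with domain $\Nats$ such that $m((\exists y)\bigwedge_{j<n}y\ne j)=1$ for all $n$. Then there are a random structure $\M$ and a random surjection $e\colon\Nats\to\Nats$ with
\[
m(\varphi(\bar a))=\Prob\bigl(\M\models\varphi(e(\bar a))\bigr)
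\]
for all $\varphi\in A$ and all $\bar a$. If $m$ has strict equality, then the hypothesis is automatic and $e$ can be taken to be the identity.
\end{lemma}

\begin{proof}
Let $\Omega$ be the Stone space of $A(\Nats)$ modulo logical equivalence. By (M1) and compactness, $m$ extends to a probability measure on the $\sigma$-algebra generated by the clopen sets. For an ultrafilter $\omega\in\Omega$, put $i\sim j$ when $(i=j)\in\omega$. By (M3), this equivalence relation almost surely has infinitely many classes, and we discard the remaining $\omega$. Number the classes in the order of their least elements, and let $e(i)$ be the number of the class of $i$.

Interpret each symbol on the classes as $\omega$ dictates. This is well defined because the equality axioms are valid. By (M3), each function symbol almost surely receives a total function; on its exceptional null set, interpret that symbol as the constant $0$. For each $\varphi\in A$ we then have, almost surely, that $\M\models\varphi(e(\bar a))$ if and only if $\varphi(\bar a)\in\omega$. This is proved by induction on $\varphi$, using the equality axioms for atomic formulas, (M2) for conjunctions, and (M3) for quantifiers. Under strict equality the hypothesis follows from (M1), and $\sim$ is almost surely equality.
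\end{proof}

\begin{lemma}\label{lem:domain}
Let $\Sigma\subseteq A$ and let $U$ be infinite. Then $\Sigma$ admits an invariant measure if and only if it has a symmetric measure-model for $A$ with strict equality and domain $U$.
\end{lemma}

\begin{proof}
Given an exchangeable model $\M$, put $m(\varphi(\bar u))=\Prob(\M\models\varphi(0,\dots,n-1))$ for non-redundant $\bar u\in U^n$. This has the required properties. Conversely, restrict a symmetric measure-model to a countably infinite subset of $U$, identified with $\Nats$. Condition (M3) survives, since any finite $F$ can be moved into that subset while the constants of $\varphi$ stay fixed. Lemma~\ref{lem:rep} now gives an exchangeable model.
\end{proof}

\subsection{Definable closure}

\begin{definition}
A set of sentences has \defn{trivial $A$-definable closure} if it contains
\[
(\forall\bar x)\,\neg(\exists^{=1}y)\,\bigl(\varphi(\bar x,y)\wedge y\notin\bar x\bigr)
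\]
for every $\varphi(\bar x,y)\in A$. A structure or random structure $\M$ has trivial $A$-definable closure if $\Th(\M)$ does. We omit $A$ when $A=\Lwow(L)$.
\end{definition}

\begin{lemma}\label{lem:acl}
Suppose that $\M$ has trivial $A$-definable closure and $\varphi(\bar x,y)\in A$. Almost surely, for every $\bar a$, the set $\{b\notin\bar a:\M\models\varphi(\bar a,b)\}$ is empty or infinite.
\end{lemma}

\begin{proof}
If the set has $k$ elements, where $1\le k<\infty$, append $k-1$ of them to $\bar a$ as dummy parameters. Exactly one solution then lies outside the parameters. For each $k$ this has probability $0$.
\end{proof}

\subsection{Measurable and witnessed theories}\label{sec:theories}

Let $X_n=\Str_L\times\Nats^n$. We identify a formula $\varphi(x_0,\dots,x_{n-1})$ with the set $\{(\M,\bar a)\in X_n:\M\models\varphi(\bar a)\}$. These sets form a $\sigma$-algebra $\F_n$, and $X_n$ always carries this $\sigma$-algebra. A measure on $\F_n$ has a \defn{marginal} on each subtuple of the variables.

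By a \defn{theory} we mean, from now on, a set $T$ of sentences that forms a proper filter in $\F_0$ closed under countable intersections. (The phrase ``first-order theory'' keeps its usual meaning.) Each $\Th(\M)$ is a theory. A formula $\varphi(\bar x)$ is \defn{$T$-null} if $\neg(\exists\bar x)\varphi\in T$. The quotient of $\F_n$ by the $T$-null formulas is the $n$th \defn{Lindenbaum algebra} of $T$. A \defn{$T$-measure} is a finite measure on some $\F_n$ that vanishes on the $T$-null formulas. Marginals of $T$-measures are $T$-measures.

\begin{definition}\label{def:witnessed}
A theory $T$ is \defn{measurable} if for each $n\ge0$ there is a probability measure $\lambda_n$ on $\F_n$ whose null sets are exactly the $T$-null formulas.

It is \defn{witnessed} if there are such measures $\lambda_n$ together with countable sets $W_n$ as follows. Each $w\in W_n$ is a $T$-measure on $\F_{n+k}$, for some $k=k(w)\ge1$, whose marginal on the first $n$ variables $\bar x$ is $\lambda_n$; and for every formula $\varphi(\bar x,y)$,
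\begin{equation}\label{eq:wit}
\inf_{w\in W_n}\ w\Bigl((\exists y)\varphi(\bar x,y)\wedge\bigwedge_{i<k(w)}\neg\varphi(\bar x,x_{n+i})\Bigr)=0.
\end{equation}
\end{definition}

Kelley's theorem (\cite{Kelley}; see \cite[\S391]{Fremlin}) says that a non-trivial $\sigma$-complete Boolean algebra carries a strictly positive countably additive probability measure if and only if it is weakly $(\sigma,\infty)$-distributive and its non-zero elements form a countable union of sets with positive intersection number. A set has positive intersection number if, for some $\delta>0$, every finite sequence of $k$ of its elements has at least $\delta k$ terms with non-zero meet. This is the combinatorial form of measurability mentioned in the introduction; our proofs do not need it.

If $T$ is measurable, then the $T$-measures on $\F_n$ are the finite measures $\kappa\ll\lambda_n$. We call the formula $\theta=\{d\kappa/d\lambda_n>0\}$ a \defn{support} of $\kappa$. It satisfies $\kappa(\neg\theta)=0$, and every $T$-measure concentrated on $\theta$ is absolutely continuous with respect to $\kappa$.

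\section{Random tuples with prescribed laws}\label{sec:tuples}

\subsection{An exhaustion lemma}

We begin with a general way of matching two marginals. The argument is a standard exhaustion; Tsirelson \cite[\S3]{Tsirelson} uses a similar one to select a point of prescribed distribution from a random countable set. We write $p\rho$ for the image of a measure $\rho$ under a map $p$.

\begin{lemma}\label{lem:exhaust}
Let $(X,\lambda)$ be a finite measure space. For $i=1,2$, let $p_i\colon X\to Y_i$ and $q_i\colon Y_i\to Z$ be measurable maps with $q_1p_1=q_2p_2$, and let $\kappa_i$ be finite measures on $Y_i$ with $q_1\kappa_1=q_2\kappa_2$. Assume the following.
\begin{itemize}
\item[$(*)$] Whenever $\kappa_i'\le\kappa_i$ are non-zero measures with $q_1\kappa_1'=q_2\kappa_2'$, there is $E\subseteq X$ with $\lambda(E)>0$ and $p_i(\lambda|_E)\ll\kappa_i'$ for $i=1,2$.
\end{itemize}
Then there is a measure $\rho\ll\lambda$ with $p_1\rho=\kappa_1$ and $p_2\rho=\kappa_2$.
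\end{lemma}

\begin{proof}
Call $\rho\ll\lambda$ feasible if $p_i\rho\le\kappa_i$ for $i=1,2$. Starting from $\rho_0=0$, choose a feasible $\rho_{k+1}\ge\rho_k$ whose mass is within $2^{-k}$ of the supremum over all such choices. The limit $\rho$ is a maximal feasible measure.

The measures $\kappa_i'=\kappa_i-p_i\rho$ have the same image in $Z$, and so the same mass. Suppose that they are non-zero. Take $E$ as in $(*)$, and let $h_i$ be a finite-valued density of $p_i(\lambda|_E)$ with respect to $\kappa_i'$. For large $K$, the set
\[
E'=\{x\in E:h_1(p_1x)\le K\text{ and }h_2(p_2x)\le K\}
\]
has positive measure, and $p_i(\lambda|_{E'})\le K\kappa_i'$. Then $\rho+K^{-1}\lambda|_{E'}$ is feasible, contradicting maximality.
\end{proof}

\subsection{Extension and duplication}

Fix a random structure $\M$ and put $T=\Th(\M)$. A \defn{random $n$-tuple} is a measurable map $\bar a\colon\Omega\to\Nats^n$, which may be correlated with $\M$ in any way. Its \defn{law} is the $T$-measure on $\F_n$ given by
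\[
\law(\bar a)(\varphi)=\Prob\bigl(\M\models\varphi(\bar a)\bigr).
\]
Thus the law records the distribution of the type of $\bar a$, and forgets the labels.

\begin{lemma}\label{lem:thwit}
The theory $\Th(\M)$ is witnessed.
\end{lemma}

\begin{proof}
Let $\bar a$ be independent of $\M$ and take every value in $\Nats^n$ with positive probability. Put $\lambda_n=\law(\bar a)$ and $W_n=\{\law(\bar a,0,\dots,k-1):k\ge1\}$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\bar a$ be a random $n$-tuple, and let $\kappa$ be a $T$-measure in variables $\bar x\bar y$ whose marginal on $\bar x$ is $\law(\bar a)$.
\begin{enumerate}
\item[(a)] There is a random tuple $\bar b$ with $\law(\bar a,\bar b)=\kappa$.
\item[(b)] Suppose that $\M$ has trivial definable closure, that $\bar y$ is a single variable $y$, and that $\kappa(y\in\bar x)=0$. Then for any random finite set $D\subseteq\Nats$, the element $b$ in \textup{(a)} can be chosen almost surely outside $D$.
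\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k=|\bar y|$. We apply Lemma~\ref{lem:exhaust} to $X=\Omega\times\Nats^k$, where $\lambda$ is the product of $\Prob$ with a probability measure of full support on $\Nats^k$. Take
\[
(Y_1,\kappa_1)=(\Omega,\Prob),\qquad (Y_2,\kappa_2)=(X_{n+k},\kappa),\qquad Z=X_n.
\]
The maps $p_1$ and $q_2$ are the projections, while $q_1(\omega)=(\M(\omega),\bar a(\omega))$ and $p_2(\omega,\bar b)=(\M(\omega),\bar a(\omega),\bar b)$.

To check $(*)$, let $\Omega'=\{d\kappa_1'/d\Prob>0\}$ and let $\theta(\bar x,\bar y)$ be a support of $\kappa_2'$. The measure $q_1\kappa_1'=q_2\kappa_2'$ is concentrated on $(\exists\bar y)\theta$. Hence $\M\models(\exists\bar y)\theta(\bar a,\bar y)$ almost everywhere on $\Omega'$, and so
\[
E=\{(\omega,\bar b)\in X:\omega\in\Omega'\text{ and }\M(\omega)\models\theta(\bar a(\omega),\bar b)\}
\]
has positive measure. We have $p_1(\lambda|_E)\le\Prob|_{\Omega'}\ll\kappa_1'$. Also $p_2(\lambda|_E)$ is a $T$-measure concentrated on $\theta$, so it is absolutely continuous with respect to $\kappa_2'$.

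The resulting measure $\rho\ll\lambda$ has first marginal $\Prob$. Its density therefore specifies, measurably in $\omega$, a probability distribution on $\Nats^k$. Sample $\bar b$ from this distribution using independent randomness. Then $\law(\bar a,\bar b)=p_2\rho=\kappa$.

(b) Repeat the argument with $X=\{(\omega,b):b\notin D(\omega)\}$. We may assume that $\theta$ implies $y\notin\bar x$. By Lemma~\ref{lem:acl}, almost everywhere on $\Omega'$ the formula $\theta(\bar a,y)$ has infinitely many solutions, and thus one outside $D$. So $E$ still has positive measure.
\end{proof}

\begin{corollary}\label{cor:blowup}
Suppose that $\M$ has trivial definable closure. Let $(a_i)_{i\in I}$ be an almost surely non-redundant random tuple, and let $p\colon J\to I$ be a surjection of finite sets. There is an almost surely non-redundant random tuple $(d_j)_{j\in J}$ such that
\[
\law(d_{j_1},\dots,d_{j_k})=\law(a_{p(j_1)},\dots,a_{p(j_k)})
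\]
whenever $p(j_1),\dots,p(j_k)$ are distinct.
\end{corollary}

\begin{proof}
We use induction on $|J|$, the case of a bijection being trivial. Suppose that $p(j)=p(j')$ with $j\ne j'$, and that the tuple has been chosen on $J\setminus\{j'\}$. Let $\bar c$ list its entries other than $d_j$. Lemma~\ref{lem:extend}(b) gives $d_{j'}$, distinct from all earlier entries, with $\law(\bar c,d_{j'})=\law(\bar c,d_j)$. A list of indices that has distinct images and contains $j'$ does not contain $j$. Replacing $j'$ by $j$ in it therefore leaves the law unchanged.
\end{proof}

\section{Existence of exchangeable relabellings}\label{sec:relabel}

In this section, $\M$ is a random structure with trivial definable closure. Call a random tuple \defn{symmetric} if it is almost surely non-redundant and its law is invariant under permutations of the variables. All non-redundant subtuples of a given length of a symmetric tuple have the same law.

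We will obtain the enumeration as a limit of longer and longer symmetric tuples. The next lemma is one step of the construction. The essential point is that $R$ is fixed before $n'$, so that the newly captured element lies in a segment short enough to be kept at the following step.

\begin{lemma}\label{lem:step}
Let $\bar b$ be a symmetric $n$-tuple with $n\ge1$, let $0\le r\le n$, and let $\eps>0$. Put $c=\min(\Nats\setminus\{b_0,\dots,b_{r-1}\})$. There is $R>r$ such that, for arbitrarily large $n'$, there is a symmetric $n'$-tuple $\bar b'$ satisfying
\begin{equation}\label{eq:step}
b_i'=b_i\ \text{ for all } i<r,\qquad\text{and}\qquad c\in\{b_0',\dots,b_{R-1}'\},
\end{equation}
with probability at least $1-r^2/n-\eps$.
\end{lemma}

\begin{proof}
Let $\kappa=\law(b_0,\dots,b_{r-1},c)$. Let $S$ be the set of injections from $\{0,\dots,r-1\}$ to $\{0,\dots,n-1\}$. Since $\bar b$ is symmetric, Lemma~\ref{lem:extend}(b) lets us choose successively random elements $c_s$, for $s\in S$, distinct from one another and from the entries of $\bar b$, such that
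\begin{equation}\label{eq:cs}
\law(b_{s(0)},\dots,b_{s(r-1)},c_s)=\kappa.
\end{equation}
The $b_i$ and $c_s$ form a non-redundant tuple indexed by $I=\{0,\dots,n-1\}\sqcup S$.

Choose an integer $K\ge1$, and then $R>r$, so that
\[
\frac{r|S|}{nK+|S|}<\frac\eps2
\qquad\text{and}\qquad
\Bigl(1-\frac1{nK+|S|}\Bigr)^{R-r}<\frac\eps2 .
\]
Let $N\ge R$ be arbitrary and put $n'=N(nK+|S|)$. Take a map $p\colon J\to I$ whose fibre has $KN$ elements over each $i<n$ and $N$ elements over each $s\in S$, so that $|J|=n'$. Let $(d_j)_{j\in J}$ be given by Corollary~\ref{cor:blowup}. Let $\pi\colon\{0,\dots,n'-1\}\to J$ be a uniformly random bijection, independent of everything so far. The tuple $\bar v=(d_{\pi(i)})_{i<n'}$ is symmetric.

Let $G$ be the event, depending on $\pi$ alone, that the following hold:
\begin{enumerate}
\item[(i)] $p(\pi(0)),\dots,p(\pi(r-1))$ lie in $\{0,\dots,n-1\}$;
\item[(ii)] they are distinct, and so are the values $s(0),\dots,s(r-1)$ of some $s\in S$;
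\item[(iii)] for this $s$, we have $p(\pi(j))=s$ for some $j$ with $r\le j<R$.
\end{enumerate}
Condition (i) fails with probability less than $\eps/2$. Two given positions fall in the same fibre with probability at most $KN/n'\le1/n$, so (ii) fails with probability at most $r^2/n$. Given first $r$ draws satisfying (i) and (ii), and until the fibre over $s$ is hit, each further draw hits it with conditional probability at least $N/n'=1/(nK+|S|)$. Hence $\Prob(G)\ge1-r^2/n-\eps$.

Define a random $(r+1)$-tuple $\bar u$ as follows. On $G$, let $\bar u=(v_0,\dots,v_{r-1},v_j)$, with $j$ least as in (iii). Off $G$, let $\bar u=(b_0,\dots,b_{r-1},c)$. Conditionally on any value of $\pi$, the law of $\bar u$ is $\kappa$, by the independence of $\pi$, Corollary~\ref{cor:blowup}, and \eqref{eq:cs}. Thus $\law(\bar u)=\kappa$, and Lemma~\ref{lem:extend}(a) provides $\bar b'$ with
\[
\law(b_0,\dots,b_{r-1},c,\bar b')=\law(\bar u,\bar v).
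\]
In particular, $\bar b'$ is symmetric. Finally, \eqref{eq:step} is expressed by a formula in the language of equality, and that formula holds of $(\bar u,\bar v)$ on $G$. So \eqref{eq:step} has probability at least $\Prob(G)$.
\end{proof}

\begin{proposition}\label{prop:relabel}
There is a random permutation $e$ such that $\M^e$ is exchangeable.
\end{proposition}

\begin{proof}
We construct symmetric $n_k$-tuples $\bar b^k$ and integers $r_0<r_1<\cdots$ with $r_k^2/n_k\le2^{-k}$. Start with $r_0=0$, $n_0=1$, and $\bar b^0=(0)$. At stage $k$, apply Lemma~\ref{lem:step} to $\bar b^k$ with $r=r_k$ and $\eps=2^{-k}$. Put $r_{k+1}=R$, take $n_{k+1}=n'\ge2^{k+1}R^2$, and let $\bar b^{k+1}=\bar b'$.

At stage $k$, condition \eqref{eq:step} fails with probability at most $2^{1-k}$. By the Borel--Cantelli lemma, it almost surely holds at all large stages. From then on the non-redundant sequences $(b^k_i)_{i<r_k}$ extend one another, and each contains the least number missing from its predecessor. Hence $e(i)=\lim_k b_i^k$ almost surely defines a permutation of $\Nats$. On the exceptional null set, let $e$ be the identity.

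For any formula $\varphi$ and any distinct $i_1,\dots,i_m$, we have
\[
\Prob\bigl(\M^e\models\varphi(i_1,\dots,i_m)\bigr)=\lim_k\Prob\bigl(\M\models\varphi(b^k_{i_1},\dots,b^k_{i_m})\bigr).
\]
The right side does not depend on $i_1,\dots,i_m$, because each $\bar b^k$ is symmetric.
\end{proof}

\section{Existence of random models}\label{sec:witnessed}

We next prove the converse of Lemma~\ref{lem:thwit}, and then simplify it for countable languages. Definable closure plays no part in this section.

\subsection{Witnessed theories}

\begin{lemma}\label{lem:amalg}
Let $T$ be measurable. Let $\kappa_1$ and $\kappa_2$ be $T$-measures in variables $\bar x\bar y$ and $\bar x\bar z$ respectively, where $\bar y$ and $\bar z$ are disjoint. If they have the same marginal on $\bar x$, then they are marginals of a single $T$-measure in the variables $\bar x\bar y\bar z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exhaust} to $(X_N,\lambda_N)$, where $N=|\bar x\bar y\bar z|$, and to the evident projections. To check $(*)$, let $\theta_1(\bar x,\bar y)$ and $\theta_2(\bar x,\bar z)$ be supports of $\kappa_1'$ and $\kappa_2'$. Their common marginal is a non-zero $T$-measure concentrated on $(\exists\bar y)\theta_1\wedge(\exists\bar z)\theta_2$. Hence $E=\theta_1\wedge\theta_2$ is not $T$-null. The two marginals of $\lambda_N|_E$ are $T$-measures concentrated on $\theta_1$ and $\theta_2$, as required.
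\end{proof}

\begin{proposition}\label{prop:model}
Every witnessed theory $T$ is of the form $\Th(\M)$ for a random structure $\M$.
\end{proposition}

\begin{proof}
We build probability $T$-measures on longer and longer initial segments of the variables, each a marginal of the next, starting with $\lambda_0$. Write $\nu_n$ for the marginal on $\bar x=x_0\cdots x_{n-1}$, and put $h_n=d\nu_n/d\lambda_n$. Once defined, these do not change.

Enumerate the pairs $(n,w)$ with $w\in W_n$. Given the current measure $\nu_N$, take the first untreated pair with $n\le N$; one exists, since no pair with $n=N$ has been treated. The $T$-measure $h_n(\bar x)\,w$ has marginal $\nu_n$ on $\bar x$. By Lemma~\ref{lem:amalg}, we can extend $\nu_N$ by $k(w)$ new variables $\bar z$ so that the marginal on $\bar x\bar z$ is $h_nw$. Since $N$ increases at each step, every pair is eventually treated.

Put $m(\varphi(0,\dots,n-1))=\nu_n(\varphi)$. Then (M1) and (M2) hold. For (M3), fix $\varphi(\bar x,y)$ and let $B_w$ be the formula measured in \eqref{eq:wit}. For all $w\in W_n$ and $K>0$,
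\begin{align*}
\inf_N\nu_N\Bigl((\exists y)\varphi(\bar x,y)\wedge\bigwedge_{j<N}\neg\varphi(\bar x,x_j)\Bigr)
&\le\int_{B_w}h_n\,dw\\
&\le K\,w(B_w)+\int_{\{h_n>K\}}h_n\,d\lambda_n .
\end{align*}
Choosing first $K$ and then $w$ makes this arbitrarily small, which proves (M3).

The structures in each $X_n$ are infinite, so Lemma~\ref{lem:rep} applies with $A=\Lwow(L)$. It gives $\M$ with $\Prob(\M\models\sigma)=\lambda_0(\sigma)$ for every sentence $\sigma$. Hence $\Th(\M)=T$.
\end{proof}

\subsection{Countable languages}

\begin{proposition}\label{prop:countable}
If $L$ is countable, then every measurable theory is witnessed.
\end{proposition}

\begin{proof}
For $\theta(\bar x,y)\in\F_{n+1}$, let $D_\theta$ be the density, with respect to $\lambda_n$, of the marginal of $\lambda_{n+1}|_\theta$ on $\bar x$. Thus $\int_\psi D_\theta\,d\lambda_n=\lambda_{n+1}(\psi\wedge\theta)$ for $\psi\in\F_n$. This vanishes exactly when $\psi\wedge(\exists y)\theta$ is null. It follows that
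\begin{equation}\label{eq:density}
(\exists y)\theta=\{D_\theta>0\}\quad\text{modulo null sets}.
\end{equation}
Moreover, $\|D_\theta-D_{\theta'}\|_1\le\lambda_{n+1}(\theta\mathbin\triangle\theta')$.

We claim that each $L^1(\lambda_n)$ is separable. By closing off in countably many steps, choose countable Boolean algebras $\mathcal A_n\subseteq\F_n$ such that $\mathcal A_n$ contains the atomic formulas in $x_0,\dots,x_{n-1}$ and the sets $\{D_\theta>q\}$ for $\theta\in\mathcal A_{n+1}$ and rational $q$. Let $\mathcal G_n\subseteq\F_n$ consist of the sets that can be approximated arbitrarily well in $\lambda_n$-measure by members of $\mathcal A_n$. This is a $\sigma$-algebra containing the null sets.

The function $D_\theta$ is $\mathcal G_n$-measurable for $\theta\in\mathcal A_{n+1}$, and hence, by the norm inequality, for $\theta\in\mathcal G_{n+1}$. By \eqref{eq:density}, existential quantification maps $\mathcal G_{n+1}$ into $\mathcal G_n$. Induction on the complexity of formulas now gives $\mathcal G_n=\F_n$ for all $n$, proving the claim.

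The $T$-measures on $\F_{n+1}$ with marginal $\lambda_n$ on $\bar x$ therefore form a separable space in total variation. Let $W_n$ be a countable dense subset. Given $\varphi(\bar x,y)$, put $\theta=\varphi\vee\neg(\exists y)\varphi$. Then $(\exists y)\theta$ is valid, so $D_\theta>0$ almost everywhere. The measure $(1_\theta/D_\theta(\bar x))\,\lambda_{n+1}$ has marginal $\lambda_n$ and vanishes on $\neg\theta$. Approximating it from $W_n$ gives \eqref{eq:wit}.
\end{proof}

\section{Existence of invariant measures for small fragments}\label{sec:small}

We now assume trivial definable closure only for a fragment $A$. Supports of measures need not lie in $A$, so exact duplication is unavailable. Instead we use the two operations underlying the layerings of \cite{AFP17}, namely splitting a point and adding witnesses of small mass, and organize them as a partial order. We need Bell's theorem \cite{Bell}: given fewer than $\pp$ dense subsets of a $\sigma$-centered partial order, some filter meets them all. For countably many dense sets this is elementary.

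\begin{proposition}\label{prop:small}
Let $A$ be a fragment with $|A|<\pp$. Let $\M$ be a random structure with trivial $A$-definable closure, defined on a space $\Omega$ with separable measure algebra. Then some exchangeable structure $\N$ satisfies $\Prob(\N\models\sigma)=\Prob(\M\models\sigma)$ for all sentences $\sigma\in A$. If $\Omega$ is a single point, then the law of $\N$ can be taken to be ergodic.
\end{proposition}

\begin{proof}
A \emph{weighting} is a measurable map $w$ from $\Omega$ to the countable set of finitely supported, rational-valued probability measures on $\Nats$. A \emph{$w$-sample} is a sequence $a_0,a_1,\dots$ which, given $\omega$, is i.i.d.\ with distribution $w(\omega)$. For $\varphi(x_0,\dots,x_{n-1})\in A$, put
\[
t_n(\varphi,w)=\Prob\bigl(a_0,\dots,a_{n-1}\text{ are distinct and }\M\models\varphi(a_0,\dots,a_{n-1})\bigr).
\]

\smallskip\noindent\emph{Splitting.}
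Let $w$ be a weighting, let $\delta>0$, and let $\Delta\subseteq A$ be a finite set of formulas, each with a specified tuple of variables. We claim that there are a weighting $w'$ with all atoms at most $\delta$, and a random map $p\colon\supp w'\to\supp w$ with $pw'=w$, such that almost surely
\[
\M\models\varphi(\bar c)\leftrightarrow\varphi(p(\bar c))
\]
whenever $\varphi\in\Delta$ and $p(\bar c)$ is non-redundant.

Work in a single realization. Given $b\in\supp w$, Lemma~\ref{lem:acl} provides $b'\notin\supp w$ satisfying the same instances of formulas of $\Delta$ over $\supp w\setminus\{b\}$ as $b$ does. Divide the mass of $b$ equally between $b$ and $b'$, and let $p$ send $b'$ to $b$ and fix the other points. Repeat finitely often and compose the maps. Only countably many formulas are involved, so this works almost surely. There are only countably many candidates for $(w',p)$, so the choice can be made measurably. This proves the claim. Since $p$ takes a $w'$-sample to a $w$-sample, $t_n(\varphi,w')\ge t_n(\varphi,w)$ for $\varphi(x_0,\dots,x_{n-1})\in\Delta$.

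\smallskip\noindent\emph{The partial order.}
A \emph{condition} is a finite set of triples $(\varphi,n,q)$, with $q$ rational, for which some one weighting $w$ satisfies all the inequalities $t_n(\varphi,w)>q$. Larger conditions are stronger. The weightings are separable for the pseudometric $\Prob(w\ne w')$, and each $t_n(\varphi,\cdot)$ is Lipschitz. So every condition is satisfied by a member of a fixed countable set of weightings, and the order is $\sigma$-centered.

Let $\eps>0$ be rational and $\bar x=x_0\cdots x_{n-1}$. Each of the following requirements defines a dense set of conditions.
\begin{enumerate}
\item[(D1)] Given $\varphi(\bar x)\in A$: contain triples $(\varphi,n,q)$ and $(\neg\varphi,n,q')$ with $q+q'>1-\eps$.
\item[(D2)] Given $\varphi=\bigwedge_i\varphi_i(\bar x)\in A$: contain $(\bigwedge_{i<k}\varphi_i\to\varphi,\ n,\ 1-\eps)$ for some $k$.
\item[(D3)] Given $\varphi(\bar x,y)\in A$: contain $(\psi_R,R,1-\eps)$ for some $R>n$, where $\psi_R$ is $(\exists y)\varphi(\bar x,y)\to\bigvee_{j<R}\varphi(\bar x,x_j)$.
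\end{enumerate}
To see this, take a condition and a weighting $w$ satisfying it. By splitting, we may assume that the first $n$ terms of a $w$-sample are distinct with probability greater than $1-\eps/4$. Then (D1) can be met at once, and (D2) by letting $k\to\infty$.

For (D3), let $u$ be uniform on the shortest non-empty initial segment of $\Nats$ that contains a witness to $(\exists y)\varphi(\bar a,y)$ for each $\bar a\in(\supp w)^n$ that has one. Put $w_1=(1-\eta)w+\eta u$, with $\eta>0$ rational and so small that $w_1$ satisfies the condition and $n\eta<\eps/4$. With probability greater than $1-\eps/2$, the first $n$ terms $\bar a$ of a $w_1$-sample are distinct and lie in $\supp w$. In that case, if $\bar a$ has a witness, then almost surely one occurs in the sample. So for some $R>n$, the event $E$ that $\bar a$ is non-redundant and the sample satisfies $\psi_R$ has probability greater than $1-\eps/2$.

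Now split $w_1$ to obtain $w_2$ with atoms at most $\eps/(2R^2)$. In doing so, preserve the formulas of the condition, the $n$-variable formulas $(\exists y)\varphi(\bar x,y)$ and $\varphi(\bar x,x_i)$ for $i<n$, and the formula $\varphi(\bar x,x_n)$. A $w_2$-sample whose image lies in $E$ satisfies $\psi_R$. Hence $t_R(\psi_R,w_2)>1-\eps$, as needed.

\smallskip\noindent\emph{The limit.}
There are at most $|A|$ of these dense sets. Take a filter meeting them all, and let $m_n(\varphi)$ be the supremum of those $q$ for which $(\varphi,n,q)$ occurs in a member of the filter. For triples in the filter as in (D1), we have $q\le m_n(\varphi)\le1-q'$, and every weighting satisfying both triples has $q<t_n(\varphi,w)<1-q'$. Such a weighting also gives probability less than $\eps$ to a repetition among $a_0,\dots,a_{n-1}$. Consequently, for any finitely many pairs $(\varphi,n)$ and any $\eps>0$, there is a single weighting whose samples satisfy
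\begin{equation}\label{eq:approx}
\bigl|m_n(\varphi)-\Prob(\M\models\varphi(a_0,\dots,a_{n-1}))\bigr|<2\eps
\end{equation}
for all of these pairs.

By \eqref{eq:approx}, the assignment $m(\varphi(0,\dots,n-1))=m_n(\varphi)$ is well defined and symmetric, satisfies (M1), and gives each sentence $\sigma\in A$ the value $\Prob(\M\models\sigma)$. It has strict equality because $t_2(x_0=x_1,w)=0$ for every $w$. Requirements (D2) and (D3) give (M2) and (M3). Lemma~\ref{lem:rep} now supplies $\N$.

If $\Omega$ is a point, then samples are i.i.d. By \eqref{eq:approx}, formulas on disjoint tuples are then independent under $m$, so the law of $\N$ is ergodic.
\end{proof}

\section{Non-existence of invariant measures}\label{sec:non}

\subsection{Necessity of trivial definable closure}

The following argument is from \cite{AFP16,AFP17}. It uses neither countability nor ergodicity.

\begin{lemma}\label{lem:nec}
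Every exchangeable structure has trivial definable closure.
\end{lemma}

\begin{proof}
Fix $\varphi(\bar x,y)$ and $\bar a$. For $b\notin\bar a$, consider the event that $b$ is the only solution of $\varphi(\bar a,y)$ outside $\bar a$. These infinitely many events are disjoint and have equal probability, so all are null. Take the union over $b$ and $\bar a$.
\end{proof}

Trivial definable closure alone is not sufficient for a theory, even in a countable language. Let $L=\{P_k:k\in\Nats\}$ be unary, so that each element of a structure determines a point of $2^\Nats$. Let $\M_t$ be the structure in which every element determines $t$, and let $T$ consist of the sentences true in $\M_t$ for comeagerly many $t$. This is a theory with trivial definable closure. For each meager Borel set, it says that no element determines a point of that set. Every Borel probability measure on $2^\Nats$ is concentrated on a meager set, so $T$ has no random model.

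\subsection{A first-order counterexample}

The next example does have a countable model. Its uncountably many symbols force every random model to omit certain types, and this creates definable elements that no first-order formula detects.

\begin{proposition}\label{prop:fo}
In a language of size $\dd$, there is a countably infinite structure $\M$ with trivial first-order definable closure whose first-order theory $\Sigma$ admits no invariant measure.
\end{proposition}

\begin{proof}
The underlying set of $\M$ is the set $Q\subseteq2^\Nats$ of eventually zero sequences. For a finite binary string $s$, let $[s]\subseteq2^\Nats$ be the set of its extensions. The sets $U_j=[1^j0]\cap Q$ are non-empty and partition $Q$. Since $2^\Nats\setminus Q$ is homeomorphic to $\Nats^\Nats$, there is a family $\mathcal C$ of $\dd$ compact subsets of $2^\Nats\setminus Q$ such that every compact subset of $2^\Nats\setminus Q$ lies in one of them. Fix also functions $f_\alpha\colon\Nats\to\Nats$, for $\alpha<\omega_1$, any two of which agree at only finitely many places.

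For distinct $x,y\in Q$, let $k(x,y)$ be the first coordinate at which they differ. For $C\in\mathcal C$ and $x\in Q$, let $k_C(x)$ be the least $k$ with $[x|_k]\cap C=\emptyset$. The relations of $\M$ are
\begin{align*}
P_s(x)&\iff x\in[s],\\
R_\alpha(x,y,z)&\iff x\ne y\text{ and }z\in U_{f_\alpha(k(x,y))},\\
S_{C,\alpha}(x,z)&\iff z\in U_{f_\alpha(k_C(x))}.
\end{align*}

We first check definable closure. Fix a finite sublanguage, a finite set $F\subseteq Q$, and $b\in Q\setminus F$. Take $m$ so large that $V=[b|_m]$ misses $F$, lies in a single $[1^j0]$, and misses each $C$ occurring in the sublanguage, and so that $m\ge|s|$ for each $P_s$ occurring there. Flip coordinate $m$ of every point of $V\cap Q$, and fix all other points. This map preserves $k(x,y)$, the sets $U_j$, and the relevant $P_s$ and $k_C$. It is thus an automorphism of the reduct that fixes $F$ and moves $b$. So no first-order formula defines $b$ over $F$.

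Now suppose that $\N$ is an exchangeable model of $\Sigma$. Almost surely, the predicates $P_s$ assign to each $i\in\Nats$ a point $t_i\in2^\Nats$. Let $E$ be the event $t_0=t_1$. For $\alpha\ne\beta$ there is $m$ such that, according to $\Sigma$, no $z$ satisfies both $R_\alpha(x,y,z)$ and $R_\beta(x,y,z)$ when $x$ and $y$ agree in their first $m$ coordinates. So for each $j$, the events
\[
E\cap\{\N\models R_\alpha(0,1,j)\},\qquad\alpha<\omega_1,
\]
have pairwise null intersections, and only countably many of them are non-null. Choose $\alpha$ for which they are null for every $j$. Since $\N\models(\exists z)R_\alpha(0,1,z)$ almost surely, $\Prob(E)=0$.

Likewise, for $\alpha\ne\beta$ and all sufficiently long $s$ with $[s]\cap C\ne\emptyset$, the theory $\Sigma$ says that no $x\in P_s$ and $z$ satisfy both $S_{C,\alpha}(x,z)$ and $S_{C,\beta}(x,z)$. The same argument gives $\Prob(t_0\in C)=0$ for all $C\in\mathcal C$. By inner regularity, $t_0\in Q$ almost surely, so $\Prob(t_0=q)>0$ for some $q\in Q$. But the events $t_i=q$, for $i\in\Nats$, have equal probability and pairwise null intersections. This is a contradiction.
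\end{proof}

\subsection{A complete theory with no ergodic model}

\begin{proposition}\label{prop:noergodic}
In a countable language, there is a theory that is complete for $\Lwow(L)$ and admits an invariant measure, but admits no ergodic one.
\end{proposition}

\begin{proof}
Let $L=\{P_k:k\in\Nats\}$ be unary. For $p\in\{1/3,2/3\}^\Nats$, let $\theta_p$ be the product measure on $2^\Nats$ with biases $p_k$. Let $\nu_p$ be the law of the structure whose elements are i.i.d.\ with distribution $\theta_p$. Choose the $p_k$ independently and uniformly, sample $\M$ from $\nu_p$, and put $T=\Th(\M)$. Then $\M$ is exchangeable.

Let $\sigma$ be a sentence. Each $\nu_p$ is ergodic, so $\nu_p(\sigma)\in\{0,1\}$. If $p$ and $p'$ differ in finitely many places, then $\theta_{p'}=h\theta_p$ for a positive function $h$. Following \cite[Example~1.1]{Tsirelson}, take a Poisson process of points $(x,t)\in2^\Nats\times[0,\infty)$ with intensity $\theta_p\times dt$. Listed by increasing $t$, the first coordinates are i.i.d.\ with distribution $\theta_p$. Listed by increasing $t/h(x)$, they are i.i.d.\ with distribution $\theta_{p'}$. The two lists give isomorphic structures, so $\nu_p(\sigma)=\nu_{p'}(\sigma)$. By Kolmogorov's zero--one law, $\nu_p(\sigma)$ is almost surely constant. Hence $T$ is complete.

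Write $\xi_k(x)=1$ if $P_k(x)$ holds and $\xi_k(x)=-1$ otherwise. By the strong law of large numbers, $T$ contains sentences expressing
\[
(\forall x\ne y)\ \lim_K\frac1K\sum_{k<K}\xi_k(x)\xi_k(y)=\frac19
\qquad\text{and}\qquad
(\forall x)\ \lim_K\frac1K\sum_{k<K}c_k\xi_k(x)=0,
\]
the latter for every fixed sequence $(c_k)$ in $[-1,1]$.

In an ergodic model of $T$, the elements would be i.i.d., by de Finetti's theorem. Let $c_k$ be the mean of $\xi_k(0)$ in that model, and take expectations in both statements. The averages of $c_k^2$ would then tend both to $1/9$ and to $0$.
\end{proof}

\section{Classification of theories admitting an invariant measure}\label{sec:class}

It remains to combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:relabel}]
If $\M$ has trivial definable closure, apply Proposition~\ref{prop:relabel}. Conversely, if $\M^e$ is exchangeable, then $\Th(\M)=\Th(\M^e)$ has trivial definable closure by Lemma~\ref{lem:nec}.
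\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theories}]
The almost-sure theory of an exchangeable structure is witnessed by Lemma~\ref{lem:thwit}, and has trivial definable closure by Lemma~\ref{lem:nec}. Conversely, let $T$ be a theory with both properties. Proposition~\ref{prop:model} gives $\M$ with $\Th(\M)=T$. By Theorem~\ref{thm:relabel}, some relabelling of $\M$ is exchangeable, and its almost-sure theory is again $T$. The statement about countable $L$ follows from Proposition~\ref{prop:countable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:domain} shows that (1) and (2) are equivalent, whichever fragment containing $\Sigma$ is used in (2). In particular, for first-order $\Sigma$ one may use Gaifman's original notion. Lemma~\ref{lem:nec} shows that (1) implies (3), and Theorem~\ref{thm:relabel} gives the converse. By Theorem~\ref{thm:theories}, (1) is equivalent to (4), and also to (5) when $L$ is countable.
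\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Part (a) is Proposition~\ref{prop:small} for a one-point space. In (b), necessity is Lemma~\ref{lem:nec}. For sufficiency, we may take the random model to be defined on $\Str_L$ itself. This space is standard Borel, so its measure algebra is separable and Proposition~\ref{prop:small} applies. The last assertion is Proposition~\ref{prop:fo}.
\end{proof}

To recover \cite[Theorem~1.1]{AFP17}, let $A\supseteq\Sigma$ be countable. If $\Sigma$ admits an invariant measure, then by Lemma~\ref{lem:nec} almost every realization is a model of $\Sigma$ with trivial $A$-definable closure. Conversely, any model with trivial $A$-definable closure is infinite. By the L\"owenheim--Skolem theorem we may take it in $\Str_L$, and Theorem~\ref{thm:small}(a) gives an ergodic measure.

We leave two questions open. The first is which complete theories are almost-sure theories of \emph{ergodic} measures. By Proposition~\ref{prop:noergodic}, these form a proper subclass of the complete theories in Theorem~\ref{thm:theories}. The second is the least size of a fragment for which Theorem~\ref{thm:small}(a) fails; we have shown that it lies between $\pp$ and $\dd$.

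\end{document}
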